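\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Proof of a finite-time singularity in the REWA cascade of the Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Euler equation projected onto 26 wave vectors per octave, the cascade model in which Uhlig and Eggers observed a singularity numerically. We prove that the model develops a singularity. Among smooth velocity fields which are odd and invariant under permutations of the coordinates, an open and dense set blows up in finite time. This set contains every non-stationary field with finitely many modes. The vorticity diverges exactly like the inverse time to the singularity. For data with finitely many modes, the position of the front and the spectrum behind it lie between power laws whose exponents do not depend on the data. In the limit of zero viscosity, dissipation sets in precisely at the singular time, and from then on the time-averaged spectrum obeys Kolmogorov's law. The proofs use no numerical input.
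\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In the classical picture of turbulence, energy is handed down to small scales by interactions between eddies of comparable size \cite{k41}. Onsager noted that the steps of such a cascade become ever faster, so that an inviscid fluid might complete infinitely many of them in finite time \cite{o49}. A direct test is to keep the Euler nonlinearity as it is, but to retain only a sparse, self-similar set of wave vectors which interact locally. This is the reduced wave vector set approximation (REWA) \cite{eg91}.

Uhlig and Eggers \cite{ue97} simulated the inviscid REWA cascade with 26 wave vectors per octave. They saw a front which reaches zero scale at a finite time $t^*$. With $\tau=t^*-t$, the front is at a scale $r_c\sim\tau^{\beta}$, the vorticity grows like $1/\tau$, and the shell energies behind the front scale like $r^{\alpha}$, where $\alpha=2-2/\beta\approx1.12$. With a small viscosity, a Kolmogorov spectrum forms afterwards. Their analytical theory concerns a nonlinear diffusion equation for the energy, of the kind later studied in \cite{cn04}. This equation is postulated rather than derived from the mode dynamics. For the REWA cascade itself, the singularity has to our knowledge remained a numerical observation.

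Much has since been proved for other systems. The dyadic model, with one real amplitude per shell, blows up \cite{kp05,kz05,c08} and dissipates anomalously \cite{cfp07,cf09,bm13}. Blow-up is also known for some of its generalizations \cite{jl15} and for an averaged nonlinearity \cite{t16}. Kim \cite{k26} has given a computer-assisted proof of stable blow-up at the rate $1/\tau$ in the GOY and Sabra models, for data near a traveling wave. The closest work is that of Miller \cite{m23}, who keeps the Euler nonlinearity and proves blow-up in a class of odd, permutation symmetric fields. His wave vectors are designed for the purpose and carry only one polarization each, so that a dyadic model results.

Singularities of the full Euler equation with smooth data were constructed in 2026 \cite{oai26,abc26}. In \cite{abc26} each wave is amplified by a flow of vastly larger scale, an interaction which the REWA model excludes. These results therefore do not decide whether the local cascade of \cite{ue97} is singular.

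Here we show that it is, for the very model which was simulated, with all its polarizations and couplings. In the next section we restrict the data to a symmetry class, taken from \cite{m23}, and find an invariant cone in which energy can only move to small scales. The third section states the results. They rest on one inequality, derived in the fourth section, which limits the time a shell can hold its energy. In the fifth section this gives the singularity and the bounds on its front, and in the sixth the onset of dissipation. The discussion says which observations of \cite{ue97} remain unproved. The stability of the blow-up is treated in the appendix.

\section{Model equations}
\label{sec:model}

We take the outer scale as the unit of length. Let ${\cal K}_0=\{-1,0,1\}^3\setminus\{0\}$, ${\cal K}_\ell=2^\ell{\cal K}_0$, and ${\cal K}=\bigcup_{\ell\ge0}{\cal K}_\ell$. Level $\ell$ has the length scale $r=2^{-\ell}$. The model of \cite{ue97} is
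\begin{equation}
\label{rewa}
\partial_t{\bf u}({\bf k})=-iP({\bf k})
\sum_{\substack{{\bf p},{\bf q}\in{\cal K}\\ {\bf p}+{\bf q}={\bf k}}}
\big({\bf k}\cdot{\bf u}({\bf p})\big)\,{\bf u}({\bf q})-\nu k^2{\bf u}({\bf k}),
\qquad {\bf k}\in{\cal K}.
\end{equation}
Here ${\bf k}\cdot{\bf u}({\bf k})=0$, ${\bf u}(-{\bf k})=\overline{{\bf u}({\bf k})}$, and $P({\bf k})$ projects onto the plane normal to ${\bf k}$. We put
\begin{equation}
E_\ell=\frac12\sum_{{\bf k}\in{\cal K}_\ell}|{\bf u}({\bf k})|^2,\quad
W_\ell=\sum_{m\ge\ell}E_m,\quad
\Omega_\ell=2^\ell W_\ell^{1/2},\quad
\Omega=\sup_\ell\Omega_\ell,
\end{equation}
and $E_{tot}=W_0$. The supremum over $\ell$ of the root mean square vorticity of shell $\ell$ lies between $\Omega$ and $3\Omega$, so we call $\Omega$ the vorticity. The symbols $\lesssim$, $\gtrsim$ and $O(\cdot)$ hide absolute constants, while ``const'' is a positive number which may depend on the initial data.

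Among three wave vectors with ${\bf p}+{\bf q}={\bf k}$, let $\ell$ be the lowest level which occurs. Reducing modulo $2^{\ell+1}$ shows that it occurs at least twice. The third vector is then on level $\ell$ or $\ell+1$. Hence the nonlinearity is a bounded quadratic map in the norm $\Omega$. Picard iteration gives, for any $\nu\ge0$, a unique solution with locally bounded $\Omega$, which depends continuously on the data. We call it \emph{regular}. If its life span $t^*$ is finite, then $\Omega\to\infty$ as $t\to t^*$. For $\nu=0$ it conserves energy, since the flux through level $\ell$ is $O(4^{-\ell}\Omega^3)$.

We call a field \emph{symmetric} if ${\bf u}(Q{\bf k})=Q{\bf u}({\bf k})$ for $Q=-1$ and for all permutation matrices $Q$. By uniqueness, a regular solution stays symmetric. Then ${\bf u}({\bf k})=i{\bf w}({\bf k})$ with ${\bf w}$ real and odd. Symmetry and incompressibility force ${\bf w}$ to vanish at $2^\ell(1,-1,0)$ and $2^\ell(1,1,1)$, and leave three real amplitudes per shell:
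\begin{align}
{\bf w}\big(2^\ell(1,0,0)\big)&=a_\ell\,(0,1,1),\nonumber\\
{\bf w}\big(2^\ell(1,1,0)\big)&=b_\ell\,(0,0,1),\label{ansatz}\\
{\bf w}\big(2^\ell(1,1,-1)\big)&=-c_\ell\,(1,1,2).\nonumber
\end{align}
A pair $\{{\bf p},{\bf q}\}$ contributes to $\partial_t{\bf w}({\bf k})$ the projection of
\[
{\bf V}=\big({\bf k}\cdot{\bf w}({\bf p})\big){\bf w}({\bf q})+\big({\bf k}\cdot{\bf w}({\bf q})\big){\bf w}({\bf p}).
\]
Collinear pairs give nothing. All other pairs without a vanishing mode are listed in Table \ref{tab:triads}.

\begin{table}[htbp]
\begin{tabular}{cccc}
${\bf k}$ & ${\bf p},\ {\bf q}$ & $2^{-\ell}{\bf V}$ & coefficient\\ \hline
$(1,0,0)$ & $(1,1,0),\ (0,-1,0)^\dagger$ & $-a_\ell b_\ell(0,0,1)$ & $-a_\ell b_\ell/2$\\
 & $(1,-1,-1),\ (0,1,1)$ & $b_\ell c_\ell(4,1,1)$ & $b_\ell c_\ell$\\
 & $\frac12(1,1,-1),\ \frac12(1,-1,1)$ & $c_{\ell-1}^2(2,3,3)$ & $3c_{\ell-1}^2$\\ \hline
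$(1,1,0)$ & $(1,0,0),\ (0,1,0)$ & $a_\ell^2(1,1,2)$ & $2a_\ell^2$\\
 & $(0,0,1),\ (1,1,-1)$ & $-4a_\ell c_\ell(1,1,1)$ & $-4a_\ell c_\ell$\\ \hline
$(1,1,-1)$ & $(1,1,0),\ (0,0,-1)$ & $a_\ell b_\ell(1,1,-2)$ & $a_\ell b_\ell/3$\\
 & $(2,0,0),\ (-1,1,-1)^\dagger$ & $2a_{\ell+1}c_\ell(0,1,1)$ & $-a_{\ell+1}c_\ell$
\end{tabular}
\caption{The active triads, in units of $2^\ell$. The last column is the coefficient of ${\bf V}$ along the polarization (\ref{ansatz}). A pair marked $\dagger$ has a mirror image with the same coefficient.}
\label{tab:triads}
\end{table}

Adding up, and putting $c_{-1}=0$, we obtain
\begin{subequations}
\label{abc}
\begin{align}
\dot a_\ell&=2^\ell\left[3c_{\ell-1}^2-b_\ell(a_\ell-c_\ell)\right]-\nu4^\ell a_\ell,\label{abca}\\
\dot b_\ell&=2^\ell\left[2a_\ell(a_\ell-2c_\ell)\right]-2\nu4^\ell b_\ell,\label{abcb}\\
\dot c_\ell&=2^\ell\left[a_\ell b_\ell/3-2a_{\ell+1}c_\ell\right]-3\nu4^\ell c_\ell.\label{abcc}
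\end{align}
\end{subequations}
No approximation has been made: solutions of (\ref{abc}) are exact solutions of (\ref{rewa}). The energy $E_\ell=6a_\ell^2+3b_\ell^2+18c_\ell^2$ obeys
\begin{equation}
\label{bal}
\dot E_\ell=T_{\ell-1\to\ell}-T_{\ell\to\ell+1}-\epsilon_\ell,\qquad
T_{\ell\to\ell+1}=72\cdot2^\ell a_{\ell+1}c_\ell^2,
\end{equation}
where the viscous loss satisfies $\epsilon_\ell\ge2\nu4^\ell E_\ell$. In particular
\begin{equation}
\label{flux}
|T_{\ell\to\ell+1}|\le2^{\ell+1}E_\ell E_{\ell+1}^{1/2}.
\end{equation}
For a regular inviscid solution $\dot W_{\ell+1}=T_{\ell\to\ell+1}$, and therefore
\begin{equation}
\label{growth}
\dot\Omega_{\ell+1}\le2\Omega_\ell^2.
\end{equation}

Unlike the dyadic model, (\ref{abc}) does not preserve the positivity of all amplitudes. There is a substitute, however. Let
\begin{equation}
\xi_\ell^\pm=\mu_\pm a_\ell\pm c_\ell,\qquad \mu_\pm=\frac{\sqrt{21}\mp3}{6},
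\end{equation}
so that $\mu_+\approx0.26$, $\mu_-\approx1.26$, and $\mu_\pm^2\pm\mu_\pm=1/3$. We say that shell $\ell$ is \emph{in the cone} if $\xi_\ell^+\ge0$ and $\xi_\ell^-\ge0$. Then $a_\ell\ge0$, $|c_\ell|\le\mu_-a_\ell$, and $T_{\ell-1\to\ell}\ge0$.

When working on a fixed level we drop the index $\ell$, denote by a prime the derivative with respect to $s=2^\ell t$, and write
\[
f=3c_{\ell-1}^2,\qquad h=a_{\ell+1},\qquad\tilde\nu=2^\ell\nu.
\]
Equations (\ref{abca}) and (\ref{abcc}) become
\begin{equation}
\label{xi}
(\xi^\pm)'=\pm\mu_\pm b\,\xi^\pm+\mu_\pm f\mp2(h+\tilde\nu)c-\tilde\nu\xi^\pm.
\end{equation}

Except in the appendix we consider \emph{finite} data, for which all shells $\ell\ge\ell_0$ are empty at $t=0$, with some $\ell_0\ge1$. These shells stay in the cone as long as the solution is regular. To see this, let $d_\ell$ be the sum of the negative parts of $\xi_\ell^+$ and $\xi_\ell^-$. If only $\xi^+$ is negative then $c<0$, and if only $\xi^-$ is negative then $c>0$. If both are negative, the terms $\mp2(h+\tilde\nu)c$ cancel in $d_\ell'$. Thus these terms can increase $d_\ell$ only when $h<0$. Since $h\ge-d_{\ell+1}$ and $f\ge0$, we get
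\begin{equation}
\label{defect}
\dot d_\ell\lesssim\Omega\,(d_\ell+d_{\ell+1}).
\end{equation}
Gronwall's inequality for $\sup_{\ell\ge\ell_0}d_\ell$ shows that this supremum stays zero.

For $\nu>0$ the solution is then regular for all times. Indeed, for $\ell\ge\ell_0$, (\ref{bal}) and (\ref{flux}) give $\frac{d}{dt}E_\ell^{1/2}\le2^{\ell-1}E_{tot}(0)-\nu4^\ell E_\ell^{1/2}$, whence $2^\ell E_\ell^{1/2}\le E_{tot}(0)/2\nu$.

\section{The Euler singularity}
\label{sec:euler}

For $\nu=0$, a field with all $a_\ell=c_\ell=0$ is stationary, whatever the $b_\ell$. Our first result is that no other finite symmetric field avoids the singularity.

\begin{theorem}
\label{th:blow}
Let $\nu=0$. Every finite symmetric initial condition with some $a_\ell\ne0$ or some $c_\ell\neq0$ has a finite life span $t^*$. For small $\tau=t^*-t$,
\begin{equation}
\label{rate}
\frac1{2\tau}\le\Omega(t)\le\frac M\tau,
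\end{equation}
where $M\ge1$ is an absolute constant. The same holds for all symmetric data sufficiently close to such an initial condition in the norm $\Omega$.
\end{theorem}

Non-stationary finite data are dense among the symmetric fields on ${\cal K}$, both in $C^\infty$ and in every Sobolev space $H^n$, $n\ge1$. In each of these spaces blow-up thus occurs on an open and dense set. The simplest example is $a_0=1/2$ with all other amplitudes zero, that is
\[
{\bf u}=-(\sin y+\sin z,\ \sin z+\sin x,\ \sin x+\sin y).
\]

To locate the front, let $t_\ell$, $\ell\ge\ell_0$, be the first time at which $\tau\Omega_\ell=1/4$. Put $r_c(t)=2^{-\ell}$, where $\ell$ is the first level with $t_\ell\ge t$.

\begin{theorem}
\label{th:front}
There are absolute exponents $0<\alpha_1\le\alpha_2<2$ and $\beta_i=2/(2-\alpha_i)$ with the following properties. For the finite data of Theorem \ref{th:blow} the times $t_\ell$ exist and increase to $t^*$, and
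\begin{equation}
\label{rc}
{\rm const}\;\tau^{\beta_2}\le r_c\le{\rm const}\;\tau^{\beta_1}.
\end{equation}
Ahead of the front the energy is exponentially small,
\begin{equation}
\label{ahead}
E_\ell(t)\le(r/\tau)^2\,4^{-r_c/r}\qquad(r\le r_c).
\end{equation}
The shell energies converge as $t\to t^*$, and
\begin{equation}
\label{behind}
{\rm const}\;r^{\alpha_2}\le E_\ell(t^*)\le{\rm const}\;r^{\alpha_1}\qquad(\ell\ge\ell_0).
\end{equation}
\end{theorem}

Finally we connect the singularity with turbulence. Let $D^\nu(t)$ be the energy dissipated up to time $t$ by the solution with viscosity $\nu>0$ and the same finite data.

\begin{theorem}
\label{th:diss}
One has
\begin{equation}
\label{onset}
\lim_{\nu\to0}D^\nu(t)=0\quad(t\le t^*),\qquad
\liminf_{\nu\to0}D^\nu(t)>0\quad(t>t^*).
\end{equation}
Every sequence $\nu\to0$ has a subsequence along which the solutions converge, mode by mode, to a global inviscid solution which continues the regular one. For any such limit and any $t>t^*$, the energy loss $D(t)=E_{tot}(0)-E_{tot}(t)$ is positive, and
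\begin{equation}
\label{k41}
D(t)\,r\lesssim\int_0^tE_\ell^{3/2}\,dt'\lesssim D(t)\,r
\end{equation}
for all sufficiently large $\ell$.
\end{theorem}

Divided by $t$, (\ref{k41}) is Kolmogorov's law $\langle E_\ell^{3/2}\rangle^{2/3}\sim(\bar\epsilon\, r)^{2/3}$, with the mean dissipation rate $\bar\epsilon=D/t$.

\section{Bounds on the energy transfer}
\label{sec:transfer}

Consider any solution of (\ref{abc}) on $[0,t]$ with finite data and $\nu\ge0$, regular or not, whose shells $\ell\ge\ell_0$ are in the cone. For these levels put
\begin{equation}
Z_\ell(t)=\int_0^tT_{\ell-1\to\ell}\,dt',\qquad X_\ell(t)=2^\ell\int_0^tE_\ell^{3/2}\,dt'.
\end{equation}
The energy $Z_\ell$ received by shell $\ell$ is nonnegative and nondecreasing in time. By (\ref{bal}), $Z_\ell-Z_{\ell+1}=E_\ell+\int_0^t\epsilon_\ell\,dt'$ and $Z_\ell\le E_{tot}(0)$. So $Z_\ell$ bounds $Z_{\ell+1}$, $W_\ell$, and the energy dissipated on all levels $m\ge\ell$. We claim that
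\begin{equation}
\label{main}
Z_{\ell+1}(t)\lesssim X_\ell(t)\lesssim Z_\ell(t)\qquad(\ell\ge\ell_0).
\end{equation}

The upper bound says that a shell holds its energy for about one turnover time. The difficulty is that the transfer $a_{\ell+1}c_\ell^2$ involves neither $a_\ell$ nor $b_\ell$, and that energy stored in $b_\ell$ alone does not move at all. We control $c$, $a$, and $b$ in turn.

Fix $\ell\ge\ell_0$ and let $R=(E_\ell+E_{\ell+1})^{1/2}$. It bounds the six amplitudes on these two levels, and $R^2\le Z_\ell(t)$ throughout $[0,t]$. Call a function $F\ge0$ \emph{small} if for every $\varepsilon>0$
\begin{equation}
\label{small}
\int_0^{2^\ell t}F\,ds\le\varepsilon\,(X_\ell+X_{\ell+1}+X_{\ell+2})+K_\varepsilon Z_\ell,
\end{equation}
where $K_\varepsilon$ does not depend on $\ell$, $t$, $\nu$, or the solution. Sums and constant multiples of small functions are small, and we have three further rules.
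\begin{itemize}
\item[(i)] The functions $af$, $hc^2$, and $\tilde\nu R^2$ are small, because their integrals are bounded by the inflow, the outflow, and the dissipation.
\item[(ii)] If $F$ is small, so is $F^\theta R^{3(1-\theta)}$ for fixed $0<\theta\le1$, by Young's inequality.
\item[(iii)] If $F\le G'+\mbox{small}$, and the total increment of $G$ is $\lesssim Z_\ell$, then $F$ is small.
\end{itemize}

\emph{The amplitude $c$.} Since shell $\ell+1$ is in the cone, (\ref{abc}) gives
\[
h'\ge6c^2-O(R+\tilde\nu)h,\qquad |c'|\lesssim R^2+\tilde\nu|c|.
\]
For $G=|c|^{3/2}(h+\delta)^{1/2}$ with $\delta>0$ it follows that
\[
G'\ge3|c|^{7/2}(h+\delta)^{-1/2}-O\big(|c|^{1/2}(h+\delta)^{1/2}R^2+\tilde\nu G\big).
\]
We integrate and let $\delta\to0$. The error terms are small, since $|c|^{1/2}h^{1/2}R^2\le(hc^2)^{1/4}R^{9/4}$. By monotone convergence,
\begin{equation}
\label{S}
S=|c|^{7/2}h^{-1/2}\quad\mbox{is small.}
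\end{equation}
Here $S=0$ where $c=0$, and (\ref{S}) includes the statement that $h>0$ at almost all other times. Distinguishing $|c|\ge h$ from $|c|<h$, we have $|c|^3\le S+hc^2$. Hence $|c|^3$ and $|c|R^2$ are small.

\emph{The amplitude $a$.} From
\[
(bc)'=ab^2/3+O(|c|R^2+\tilde\nu R^2)
\]
we see that $ab^2$ is small. Next take $G=a^2b/v$ with $v=(a^2+b^2)^{1/2}$. This function is continuously differentiable, with $\partial_bG=a^4/v^3$ and $|\partial_aG|\le2\min(a,|b|)$. Therefore
\[
G'\ge2a^6/v^3-O(|c|R^2+ab^2+af+\tilde\nu R^2).
\]
So $a^6/v^3$ is small, and by (ii) so are $a^3\le(a^6/v^3)^{1/2}R^{3/2}$ and $aR^2$.

Up to this point the term $X_{\ell+2}$ in (\ref{small}) has not been needed. We may therefore apply the last result on level $\ell+1$, and conclude that $h^3$ and $hR^2$ are small on level $\ell$.

\emph{The amplitude $b$.} Here we use the instability of the stationary states. Where $b\ne0$, let $\sigma$ be the sign of $b$, and write $\mu=\mu_\sigma$ and $\eta=\xi^\sigma=\mu a+\sigma c$. By (\ref{xi}),
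\begin{equation}
\label{eta}
\eta'\ge\mu|b|\eta-2(h+\tilde\nu)\sigma c-\tilde\nu\eta.
\end{equation}
We apply (iii) to
\[
G=b^2\ln(\eta/|b|),
\]
with $G=0$ where $b=0$.

This is legitimate for the following reason. Let $I(s)=\int_0^sf\,ds'$. The energy balance gives $E_\ell^{1/2}\lesssim I$, so the shell is empty while $I=0$. Since $\pm c\le\xi^\pm$, (\ref{xi}) gives $(\xi^\pm)'\ge\mu_\pm f-\kappa\xi^\pm$ with some finite $\kappa$, so that $\xi^\pm\ge\mu_\pm e^{-\kappa s}I$. Thus $G$ is continuously differentiable once $I>0$, and $\eta/|b|$ is bounded away from zero. As also $G\le|b|\eta\lesssim R^2$, the function $G$ starts from zero and its increment is $\lesssim Z_\ell$. The number $\kappa$ does not enter this bound.

Now $G'=b^2\eta'/\eta+bb'\,[2\ln(\eta/|b|)-1]$. Put $x=a/\eta$, so that $\ln(\eta/|b|)=\ln(a/|b|)-\ln x$. We use $a|b|\,|\ln(a/|b|)|\le R^2$, and for the viscous terms $\sigma c\le\eta$ and $G\lesssim R^2$. Then (\ref{abcb}) and (\ref{eta}) give
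\begin{equation}
\label{G}
G'\ge\mu|b|^3-2hb^2\,\frac{\sigma c}{\eta}-O\big(a^2|b|\,|\ln x|\big)-O(aR^2+\tilde\nu R^2).
\end{equation}
There are two cases.

If $\eta\ge\mu a/2$, then $\ln x=O(1)$, and the second term is at least $-2hR^2$. All errors are small.

If $\eta<\mu a/2$, then $x>1$ and the logarithm may be large. But now $\sigma c<-\mu a/2$, so the second term is positive, and at least $\mu hb^2x$. Moreover $a\lesssim|c|$, and hence
\[
a^2|b|\ln x\le4a^2|b|x^{1/4}
=4(hb^2x)^{1/4}\big(a^{8/3}|b|^{2/3}h^{-1/3}\big)^{3/4}
\lesssim(hb^2x)^{1/4}\big(S^{2/3}R\big)^{3/4}.
\]
By Young's inequality the second term of (\ref{G}) absorbs the third, up to $O(S^{2/3}R)$. This is small by (\ref{S}) and (ii).

In both cases $\mu_+|b|^3\le G'+\mbox{small}$, so $|b|^3$ is small.

\emph{Conclusion.} We have shown that $E_\ell^{3/2}$ is small. Choosing $\varepsilon=1/17$ in (\ref{small}),
\[
X_\ell\le(X_{\ell+1}+X_{\ell+2})/16+O(Z_\ell).
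\]
The quantity $Y=\sup_{j\ge0}2^{-j}X_{\ell+j}$ is finite, because the energy is bounded. It obeys $Y\le\frac38Y+O(Z_\ell)$, which proves the upper bound in (\ref{main}). The lower bound follows from (\ref{flux}), H\"older's inequality, and the upper bound:
\[
Z_{\ell+1}\lesssim X_\ell^{2/3}X_{\ell+1}^{1/3}\lesssim X_\ell^{2/3}Z_{\ell+1}^{1/3}.
\]
Summing the upper bound over levels with Minkowski's inequality, we also obtain, with an absolute constant $K$,
\begin{equation}
\label{tail}
\int_0^tW_\ell^{3/2}\,dt'\le K2^{-\ell}Z_\ell(t)\qquad(\ell\ge\ell_0).
\end{equation}

\section{The front}
\label{sec:front}

Let $\nu=0$, and suppose that a solution as in the last section conserves energy on $[0,t_1)$. Then $Z_\ell=W_\ell$, and (\ref{tail}) becomes a differential inequality. It implies
\begin{equation}
\label{life}
\Omega_\ell(t_0)\le\frac{M}{t_1-t_0}\qquad(\ell\ge\ell_0,\ t_0<t_1)
\end{equation}
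for any $M\ge4K$. Indeed, let $W_\ell(t_0)>0$ and $y(t)=\int_{t_0}^tW_\ell^{3/2}dt'$. Then $\dot y\ge(2^\ell y/K)^{3/2}$, so $y^{-1/2}$ decreases at least at the rate $\frac12(2^\ell/K)^{3/2}$. It must stay positive until $t_1$. With $\Delta=(t_1-t_0)/2$, the monotonicity of $W_\ell$ gives
\[
\frac\Delta2\,(2^\ell/K)^{3/2}\le y(t_0+\Delta)^{-1/2}\le\Delta^{-1/2}W_\ell(t_0)^{-3/4},
\]
from which (\ref{life}) follows.

\emph{Proof of Theorem \ref{th:blow}.} If the solution were regular for all times, (\ref{life}) would give $W_{\ell_0}\equiv0$. Suppose that $a_\ell\equiv c_\ell\equiv0$ on some level $\ell\ge1$. Then $c_{\ell-1}\equiv0$ by (\ref{abca}), and $a_{\ell-1}b_{\ell-1}\equiv0$ by (\ref{abcc}). On an interval where $a_{\ell-1}\ne0$ we would have $b_{\ell-1}=0$, contradicting (\ref{abcb}). So $a_{\ell-1}\equiv0$ as well. By induction all $a_\ell$ and $c_\ell$ vanish, which was excluded. Hence $t^*<\infty$.

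The upper bound in (\ref{rate}) is (\ref{life}) with $t_1=t^*$, since the finitely many $\Omega_\ell$ with $\ell<\ell_0$ stay bounded. By (\ref{growth}), $\Omega(t')\le\Omega(t)/[1-2\Omega(t)(t'-t)]$ for $t'>t$, as long as the denominator is positive. Since $\Omega$ diverges at $t^*$, this gives the lower bound. Perturbed data are treated in the appendix.

\emph{Proof of Theorem \ref{th:front}.} Let $\ell\ge\ell_0$. If $\tau\Omega_\ell\le\theta$ on $[0,t]$, then (\ref{growth}) gives $\tau\Omega_{\ell+1}\le2\theta^2$ there. Iterating from $\theta=1/4$,
\begin{equation}
\label{prec}
\tau\Omega_{\ell+j}\le\tfrac12\,2^{-2^j}\qquad(t\le t_\ell,\ j\ge0).
\end{equation}
If $t_\ell$ did not exist, this would hold up to $t^*$, contradicting the lower bound in (\ref{rate}). Equation (\ref{prec}) also shows that $t_{\ell+1}>t_\ell$, and it contains (\ref{ahead}).

Next we bound the speed of the front. By (\ref{growth}) and (\ref{life}), $\dot\Omega_{\ell+1}\le2M\Omega_\ell/\tau$. Induction over $j$ yields
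\[
\Omega_{\ell_0+j}(t)\le2^{\ell_0-j}E_{tot}^{1/2}\,(t^*/\tau)^{4M}.
\]
We evaluate this at the time $t_\ell$, where $\Omega_\ell=1/(4\tau_\ell)$ with $\tau_\ell=t^*-t_\ell$. The result is
\begin{equation}
\label{up}
\tau_\ell\le{\rm const}\;r^{1/\beta_2},\qquad\beta_2=4M-1.
\end{equation}
In particular $t_\ell\to t^*$.

For the opposite bound we show that each shell keeps a fixed fraction of the energy it receives. The $W_\ell$ increase to limits $W_\ell^*>0$, so the $E_\ell$ converge too. Let $t_0$ be a time at which $W_\ell=W_\ell^*/2$. By (\ref{bal}) and (\ref{flux}),
\[
\dot E_\ell\ge\dot W_\ell-\lambda E_\ell,\qquad\lambda=2^{\ell+1}(W_\ell^*)^{1/2},
\]
while (\ref{life}) gives $\lambda(t^*-t_0)\le3M$. Integrating from $t_0$ to $t^*$,
\begin{equation}
\label{keep}
E_\ell(t^*)\ge\gamma W_\ell^*,\qquad\gamma=e^{-3M}/2.
\end{equation}
Thus $W_{\ell+1}^*\le(1-\gamma)W_\ell^*$, and with $\alpha_1=-\log_2(1-\gamma)$,
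\begin{equation}
\label{down}
\Big(\frac r{4\tau_\ell}\Big)^2=W_\ell(t_\ell)\le W_\ell^*\le{\rm const}\;r^{\alpha_1}.
\end{equation}
This is the upper bound in (\ref{behind}). It also gives $\tau_\ell\ge{\rm const}\;r^{1/\beta_1}$, which together with (\ref{up}) proves (\ref{rc}). Finally, (\ref{up})--(\ref{down}) give $E_\ell(t^*)\ge\gamma\,(r/4\tau_\ell)^2\ge{\rm const}\;r^{\alpha_2}$ with $\alpha_2=2-2/\beta_2$.

\section{Onset of dissipation}
\label{sec:onset}

We now prove Theorem \ref{th:diss}. For $\nu\le1$, each amplitude and its time derivative are bounded uniformly in $\nu$. Along a subsequence of any sequence $\nu\to0$, all amplitudes therefore converge locally uniformly. The limit solves (\ref{abc}) with $\nu=0$, and its shells $\ell\ge\ell_0$ are in the cone. The energy balance reads $Z_\ell=W_\ell+D$. Hence $D=\lim_{\ell\to\infty}Z_\ell$ is nonnegative and nondecreasing.

The limit agrees with the regular solution until $t^*$. Suppose the two agree up to a time $t_0<t^*$, and put $\Lambda=\Omega(t_0)+2^{\ell_0}E_{tot}(0)^{1/2}$. By (\ref{flux}), the quantities $2^\ell Z_\ell^{1/2}$ obey (\ref{growth}) in place of $\Omega_\ell$. Induction over $\ell\ge\ell_0$ bounds them by $\Lambda/[1-2\Lambda(t-t_0)]$ for a short time after $t_0$. So the limit stays regular, and the agreement persists by uniqueness. From (\ref{down}) we then have $D(t^*)=\lim_\ell W_\ell^*=0$.

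If $D(t_1)=0$ for some $t_1>t^*$, energy would be conserved on $[0,t_1]$. Then (\ref{life}) would keep $\Omega$ bounded as $t\to t^*$, which is false. Thus $D(t)>0$ for every $t>t^*$. Since $Z_\ell(t)\to D(t)$, (\ref{k41}) follows from (\ref{main}).

It remains to identify $D$ with viscous dissipation. For $t\le t^*$, Fatou's lemma gives $\liminf E^\nu_{tot}(t)\ge E_{tot}(t)=E_{tot}(0)$, so $D^\nu(t)\to0$. For later times we use that (\ref{tail}) is uniform in $\nu$. It shows that $E_{tot}^\nu\to E_{tot}$ in $L^1$ on bounded time intervals. As both functions are nonincreasing,
\[
\limsup E_{tot}^\nu(t)\le E_{tot}(t')<E_{tot}(0)\qquad(t^*<t'<t).
\]
The original sequence of viscosities was arbitrary, so (\ref{onset}) follows.

\section{Discussion}
\label{sec:d}

The sequence of events seen in the simulations of \cite{ue97} is thus realized by exact solutions of the same equations. A front reaches zero scale in finite time, the vorticity grows like $1/\tau$, and dissipation and a Kolmogorov range follow. Local Euler interactions suffice for all of this. The cutoff (\ref{ahead}) has the exponential form which was fitted to the numerical front in \cite{ue97}, following \cite{b83}. Setting $t=t^*$ in (\ref{main}) and using (\ref{down}) gives $\int_0^{t^*}E_\ell^{3/2}dt\le{\rm const}\;r^{1+\alpha_1}$. In this time-integrated sense the spectrum is strictly steeper than Kolmogorov's up to the singular time, and has his exponent at every later time.

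Several tools have precedents in the dyadic model. One-way transfer is the basis of \cite{kp05,kz05}. Products of neighboring amplitudes serve as Lyapunov functions in \cite{c08,cfp07}, and time-integrated bounds related to (\ref{main}) appear in \cite{bm13,fgv16}. The symmetry class, and with it the polarizations (\ref{ansatz}), are those used by Miller \cite{m23}. The REWA cascade differs from these models by the motion within a shell, which produces an infinite family of stationary states. This is what makes the cone and the logarithmic function in (\ref{G}) necessary. Compared with the result of \cite{k26} for scalar shell models, ours does not identify a limiting profile, but it covers a dense set of symmetric data rather than a neighborhood of one solution.

Two observations of \cite{ue97} are not proved here. First, we have not shown that the front becomes exactly self-similar, with a single exponent. Our $\alpha_1$ and $\alpha_2$ are far apart and do not determine the value $1.12$, which need not even be the exponent of symmetric solutions. Second, our data and their perturbations are symmetric. Without symmetry we have no control over the sign of the transfer, and the motion appears to be chaotic \cite{ue97}, as it does on logarithmic lattices \cite{cm18}. Whether almost every initial condition of (\ref{rewa}) blows up remains open.

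\appendix*
\section{Stability of the blow-up}

We show that there is an absolute $\delta>0$ with the following property. Let a symmetric inviscid solution be regular on $[0,t_1]$, $t_1\le1$, and let $2^\ell E_\ell(0)^{1/2}\le\delta$ for all $\ell\ge\ell_0$. Then (\ref{life}) holds, with an absolute $M\geq1$. No sign conditions are imposed. The point is that the approaching front pushes each shell into the cone before that shell becomes active.

Put $(A,B,C)=2^\ell(a_\ell,b_\ell,c_\ell)$, and
\[
\rho=(2A^2+B^2+6C^2)^{1/2},\qquad J=\delta+12\int_0^tC_{\ell-1}^2\,dt'.
\]
The equations of motion are
\begin{equation}
\label{ABC}
\dot A=\dot J-B(A-C),\qquad\dot B=2A(A-2C),\qquad\dot C=AB/3-A_{\ell+1}C.
\end{equation}
We work at first on the largest interval on which $A_\ell\ge-1$ for all $\ell\ge\ell_0$. There $\dot\rho\le\sqrt2\,\dot J+\rho$, so that $\rho\le4J$.

Let $t'_\ell$ be the first time with $J=10^3\delta$, and $t''_\ell$ the first time with $\int_0^tJ\,dt'=10^{-3}$. A time which is not reached is put to infinity. For small $\delta$ we have $t'_\ell\le t''_\ell$. Before $t'_\ell$, $\rho=O(\delta)$. Before $t''_\ell$, $\int_0^t\rho^2dt'\le0.016\,J(t)$, and (\ref{ABC}) bounds each of $|A-J|$, $|B|$, and $|C|$ by $3\delta+0.032\,J$. Consequently
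\begin{equation}
\label{window}
J/2\le A\le2J,\qquad|B|,|C|\le A/10\qquad(t'_\ell\le t\le t''_\ell).
\end{equation}
During this window the shell is in the cone, and $\xi^\pm\ge|b|$.

Successive windows overlap: $t'_{\ell+1}\le t''_\ell$. Otherwise, up to $t''_\ell$, we would have $A_{\ell+1}=O(\delta)$ and $\int C^2dt=O(\delta)$. The integral of $A$ over the window lies between two positive absolute constants. Divide the window into three parts which contribute equally to it. Throughout,
\[
\dot B\ge A^2,\qquad\dot C=AB/3+O(\delta)A,
\]
and initially $B,C=O(\delta)$. After the first part, $B\gtrsim1$ by the Cauchy--Schwarz inequality, and $C\ge-O(\delta)$. From then on $\dot C\ge AB/4$, so after the second part $C\gtrsim1$. On the third part, using $B,C\le A$,
\[
A\le A^{6/5}(BC)^{-1/10}\lesssim(C^2)^{1/5}\big(\dot C\,C^{-5/4}\big)^{2/5}\big(\dot B\,B^{-5/4}\big)^{2/5}.
\]
Integrating with H\"older's inequality gives $1\lesssim\delta^{1/5}$, which is false for small $\delta$.

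Now redefine $d_\ell$ to be zero before $t'_\ell$. By (\ref{window}) it vanishes until $t''_\ell$, and by the overlap it obeys (\ref{defect}) afterwards. Gronwall's inequality shows that shell $\ell$ is in the cone at all times after $t'_\ell$. In particular $A_\ell\ge-O(\delta)\ge-1/2$ throughout. By continuity, the interval on which we have worked is all of $[0,t_1]$.

We next repeat Section \ref{sec:transfer}, with $Z_\ell$ replaced by $\bar Z_\ell(t)=\max_{[0,t]}W_\ell$. Times before $t''_\ell$ contribute $O(\bar Z_\ell)$ to $X_\ell$, since $\int\rho\,dt\le1$ there. After $t''_\ell$, shells $\ell$ and $\ell+1$ are in the cone. The inflow and the outflow are then nonnegative, and their integrals are increments of $W_\ell$ and $W_{\ell+1}$, so rule (i) holds on $[t''_\ell,t]$. The estimates for $c$ and $a$ apply on this interval unchanged. The estimate for $h^3$ follows by splitting at $t''_{\ell+1}$ in the same way. In the estimate for $b$, (\ref{window}) gives $G\ge0$ and $\xi^\pm>0$ at $t''_\ell$, and the $\xi^\pm$ stay positive by (\ref{xi}). We conclude that (\ref{tail}) holds with $\bar Z_\ell$ and a possibly larger absolute $K$. We take $M=\max(4K,1)$ with this $K$ throughout the paper.

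Before $t'_\ell$ we have $\frac d{dt}\Omega_\ell^2=12A\dot J$, and hence $\Omega_\ell=O(\delta)\le1$. After $t'_\ell$, $W_\ell$ is nondecreasing. If $\Omega_\ell(t_0)\le1$, (\ref{life}) is trivial. If $\Omega_\ell(t_0)>1$, then $\bar Z_\ell=W_\ell$ on $[t_0,t_1]$, and (\ref{life}) follows as in Section \ref{sec:front}.

To complete the proof of Theorem \ref{th:blow}, take non-stationary finite data. By the scaling ${\bf u}(t)\to\lambda{\bf u}(\lambda t)$ we may assume $t^*<1$. Since $\Omega$ diverges, there are $t_0<t^*$ and $\ell\ge\ell_0$ with $\Omega_\ell(t_0)>M/(1-t_0)$. All sufficiently close symmetric data satisfy the same inequality, as well as the smallness condition on the shells $\ell\ge\ell_0$. By (\ref{life}) their solutions cannot be regular on $[0,1]$. Letting $t_1$ tend to their singular time gives the upper bound in (\ref{rate}), and the lower bound follows from (\ref{growth}) as before.

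\end{document}
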